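# Global well-posedness of the 2D stochastic primitive equations in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional stochastic primitive equations of the ocean, with physical boundary conditions, are globally well posed for $L^2$ initial data and for multiplicative noise that is only Lipschitz in $L^2$. Pathwise uniqueness holds among all finite-energy weak solutions, with no energy inequality assumed. For these boundary conditions the uniqueness is new even without noise. We also obtain the strong solutions of Glatt-Holtz and Temam without their smoothing hypothesis on the noise.

## 1. Introduction

### 1.1. Setting

We study the system of [10], rescaled so that the depth and the viscosity equal 1. Let $I=(0,L)$ and $\mathcal M=I\times(0,1)$, and write $\bar y=\int_0^1y\,dz$. The unknown $U=(u,v,\theta)$ satisfies
$$dU+\big(\mathbf u\cdot\nabla U-\kappa\Delta U+\mathcal LU+\partial_xp_s\,e_1\big)dt=F\,dt+\sigma(U)\,dW,\qquad \bar u=0. \tag{1.1}$$
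Here $p_s=p_s(t,x)$, $e_1=(1,0,0)$, $\kappa=\operatorname{diag}(\kappa_1,\kappa_2,\kappa_3)=\operatorname{diag}(1,1,\mu)$, and
$$\mathbf u=(u,w(u)),\qquad w(u)=-\int_0^zu_x\,dz',\qquad \mathcal LU=\Big(-f_0v-\gamma\int_z^1\theta_x\,dz',\ f_0u,\ 0\Big).$$
The physical boundary conditions are
$$\begin{aligned}&u_z+\alpha u=v_z+\alpha v=\theta_z+\alpha_\theta\theta=0&&\text{on the top } z=1,\\ &u=v=\partial_n\theta=0&&\text{on the bottom and the sides.}\end{aligned}\tag{1.2}$$
The constants satisfy $\mu,\alpha_\theta>0$, $\alpha\ge0$ and $f_0,\gamma\in\mathbb R$.

We write $(\cdot,\cdot)$ for the integral of a product over $\mathcal M$, and $\|\cdot\|$ for the $L^2(\mathcal M)$ norm. Let $X_1=X_2$ be the space of $H^1(\mathcal M)$ functions that vanish on the bottom and the sides, and let $X_3=H^1(\mathcal M)$. Put
$$\mathbb X=X_1\times X_2\times X_3,\qquad H=\{U\in L^2(\mathcal M)^3:\bar u=0\},\qquad V=\mathbb X\cap H.$$
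With $\alpha_1=\alpha_2=\alpha$ and $\alpha_3=\alpha_\theta$, define $\mathcal A=\operatorname{diag}(\mathcal A_j):\mathbb X\to\mathbb X'$ by
$$\langle\mathcal A_jy,\varphi\rangle=\kappa_j\Big((\nabla y,\nabla\varphi)+\alpha_j\int_{z=1}y\varphi\,dx\Big).$$
Restricting this form to $V$ gives the hydrostatic Stokes operator $A$. It is positive and self-adjoint in $H$, with compact inverse. The norm $\|U\|_V=\|A^{1/2}U\|$ is equivalent to the $H^1$ norm. We set $H_s=D(A^{s/2})$ and $N(U)=\mathbf u\cdot\nabla U+\mathcal LU$.

Fix a stochastic basis satisfying the usual conditions, with a cylindrical Wiener process $W=(W^k)$ on a separable Hilbert space $\mathfrak U$. The Hilbert–Schmidt norm of $L_2(\mathfrak U,H)$ is denoted by $\|\cdot\|_{HS}$.

A **weak solution** on $[0,T]$ is an adapted process whose paths are weakly continuous in $H$, belong to $L^2(0,T;V)$, and satisfy
$$U(t)+\int_0^t(AU+N(U))\,dt'=U_0+\int_0^tF\,dt'+\int_0^t\sigma(U)\,dW\quad\text{in }V'.$$
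It is *global* if this holds for every $T$. The word "weak" refers only to spatial regularity: the stochastic basis is prescribed.

### 1.2. Previous results

Glatt-Holtz and Temam [10] proved that there is a unique global solution with paths in $C([0,\infty);V)\cap L^2_{loc}([0,\infty);D(A))$. They assume that $U_0\in L^2(\Omega;V)$, that $F\in L^2(\Omega;L^2_{loc}H)$, and that $\sigma$ is

* Lipschitz from $H$ to $L_2(\mathfrak U,H)$,
* Lipschitz from $V$ to $L_2(\mathfrak U,V)$, and
* of linear growth from $V$ to $L_2(\mathfrak U,D(A))$.

The last condition excludes even $\sigma(U)\,dW=U\,dW^1$.

For the velocity equation with stress-free top and bottom, stochastic well-posedness is known when $u_0,\partial_zu_0\in L^2$ and the noise has a vertical derivative in $L^2$ [11, 9]. This is still the class used in recent work [21]. The three-dimensional theory [8, 6, 2, 1] takes initial velocities in $H^1$ or in critical anisotropic Besov spaces. The papers [6, 2, 1] also allow transport noise, which we do not consider. None of these results gives uniqueness for $L^2$ data.

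Without noise, weak solutions go back to Lions, Temam and Wang [18]. Their uniqueness in two dimensions is mentioned as an open problem in [10]. It was proved under various additional regularity assumptions in [3, 4, 15, 17] and, for the full system (1.1)–(1.2), by Ju [14].

In October 2026, Li, Liu, Titi and Wang [16] proved uniqueness of Leray–Hopf solutions with arbitrary $L^2$ data. They treat the unforced equation for $u$ alone, in a periodic channel with stress-free boundaries. Their proof is a logarithmic estimate in $L^2_xH^{-1/2}_z$. It uses the cosine expansion that the stress-free conditions provide, and the smoothness of solutions at positive times.

### 1.3. The result

We assume that $U_0$ is an $\mathcal F_0$-measurable $H$-valued random variable, and that $F$ is predictable with paths in $L^2_{loc}([0,\infty);H)$. No moments are required. The coefficient $\sigma$ may depend predictably on $(\omega,t)$. For some $s\in[0,\frac12)$ and a constant $C_\sigma$, it satisfies
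$$\|\sigma(0)\|_{HS}\le C_\sigma,\qquad\|\sigma(U)-\sigma(U')\|_{HS}\le C_\sigma\|U-U'\|_{H_s}\qquad(U,U'\in H_s).\tag{1.3}$$
The case $s=0$ is the first of the three conditions of [10].

**Theorem 1.** *Under these assumptions the following hold.*

**(a)** *There is a global weak solution, and any two weak solutions are indistinguishable.*

**(b)** *Its paths are continuous in $H$, and*
$$\|U(t)\|^2+2\int_0^t\|U\|_V^2=\|U_0\|^2+\int_0^t\big(2(F-\mathcal LU,U)+\|\sigma(U)\|_{HS}^2\big)+2\int_0^t(U,\sigma(U)\,dW).$$

**(c)** *If $U_0^n\to U_0$ in $H$ in probability, then the corresponding solutions converge in probability in $C([0,T];H)\cap L^2(0,T;V)$ for every $T$.*

**(d)** *Suppose also that $\|\sigma(U)\|_{L_2(\mathfrak U,V)}\le C_\sigma(1+\|U\|_V)$ for $U\in V$. Then almost surely $U\in C([t_0,T];V)\cap L^2(t_0,T;D(A))$ for all $0<t_0<T$. If $U_0\in V$ almost surely, this holds for $t_0=0$ as well.*

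Parts (a) and (d) contain the main theorem of [10], and remove its $D(A)$ condition and its Lipschitz condition in $V$. Parts (a)–(c) need no derivative of the data or of the noise, and no compatibility of the noise with the boundary conditions.

For $\sigma=0$, part (a) settles the uniqueness of weak solutions under the conditions (1.2). Compared with [16], it covers no-slip walls, the coupling to $v$ and $\theta$, external forces, and solutions not assumed to satisfy an energy inequality. The proof is independent of [16].

### 1.4. Idea of the proof

Let $\psi$ be the stream function of the difference of two solutions $U_1,U_2$. The $L^2$ estimate for the difference requires a bound for $U_2\psi_x$ in $L^2$ of space-time. The energy norms do not give one.

However, $\psi$ solves a scalar parabolic equation with the same vertical drift as $U_2$. If $\psi$ were bounded, a Caccioppoli inequality with $U_2$ as the cutoff function would give the missing bound, because the rough drift cancels.

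We bound $|\psi|$ by a barrier $m(t,x)$, on which the vertical drift does not act. The available estimates just fail to make $m$ bounded, so we divide all the difference equations by $m$. The resulting errors involve $\partial_x\log m$, which we show to be small in $L^4_tL^2_x$. The no-slip bottom contributes a wall stress to the pressure, which we estimate by Hardy's inequality and a Volterra equation.

## 2. Linear lemmas

We write $\|\cdot\|_{q,p,r}$ for the norm of $L^{q,p,r}=L^q_t(0,T;L^p_xL^r_z)$. For functions of $(t,x)$ we use $L^{q,p}$ and $\|\cdot\|_{q,p}$ in the same way. Let $E=L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. In this section $T\le1$, and the constants do not depend on $T$.

The one-dimensional Agmon inequality gives
$$\|y\|_{L^\infty_xL^2_z}+\|y\|_{L^2_xL^\infty_z}\le C\|y\|^{1/2}\|y\|_{H^1}^{1/2},\qquad\text{hence}\quad E\subset L^{4,\infty,2}\cap L^{4,2,\infty}.\tag{2.1}$$
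In particular $L^1_xL^2_z\subset (H^1)'$. For $U\in V$ and almost every $x$, the Cauchy–Schwarz and Hardy inequalities give
$$\|\mathbf u\|_{L^\infty_z}+\|\mathbf u/z\|_{L^2_z}\le C\|\nabla u\|_{L^2_z}.\tag{2.2}$$
Thus $\mathbf u\cdot\nabla y\in L^1_xL^2_z$ for $y\in H^1$. Since $\mathbf u$ is divergence free with zero normal trace,
$$(\mathbf u\cdot\nabla y,\varphi)=-(\mathbf u\cdot\nabla\varphi,y),\qquad(\mathbf u\cdot\nabla y,1)=0\qquad(y,\varphi\in H^1).\tag{2.3}$$

It follows that $N$ maps bounded subsets of $E\cap L^2V$ to bounded subsets of $L^{4/3}V'$. If $U^n$ is bounded in $E\cap L^2V$ and $U^n\to U$ in $L^2H$, then
$$N(U^n)\rightharpoonup N(U)\quad\text{in }L^{4/3}V'.\tag{2.4}$$
Indeed, $\mathbf u^n\otimes U^n$ is bounded in $L^{4/3}L^2$, and it is the product of a weakly and a strongly convergent sequence in $L^2L^2$.

The first lemma is a standard chain rule (compare [20]).

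**Lemma 2.** *Let each of $\mathsf X_1,\dots,\mathsf X_n$ be one of the spaces $H^1_0$, $X_1$, $H^1$. Let $y_j\in L^2\mathsf X_j$, with $\partial_ty_j\in L^2\mathsf X_j'+L^{1,1,2}$ and $y_j(0)\in L^2$. Let $\Phi\in C^2(\mathbb R^n)$ have bounded first and second derivatives, and suppose that $\partial_j\Phi$ maps $\prod_i\mathsf X_i$ into $\mathsf X_j$. Then for every $t$,*
$$\int_{\mathcal M}\Phi(y(t))-\int_{\mathcal M}\Phi(y(0))=\sum_j\int_0^t\langle\partial_ty_j,\partial_j\Phi(y)\rangle.$$

*Proof.* Extend $y_j$ to negative times by the time-reversed heat flow of $y_j(0)$ associated with $\mathsf X_j$, and past $T$ by reflection. This preserves the hypotheses. The formula is classical for the time mollifications $y^\epsilon$. Along a subsequence, $\partial_j\Phi(y^\epsilon)\to\partial_j\Phi(y)$ in $L^2\mathsf X_j$ and boundedly almost everywhere. So the right side converges.

Now apply the classical formula to $y_j^\epsilon-y_j^{\epsilon'}$ with the function $\sqrt{1+\xi^2}-1$, and average over the initial time. This shows that $y_j^\epsilon$ is Cauchy in $C([0,T];L^1)$. So the left side converges for every $t$. ∎

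We use the truncations $\beta_k(\xi)=k\tanh(\xi/k)$. They satisfy $|\beta_k(\xi)|\le|\xi|$, $|\beta_k'|\le1$ and $|(\beta_k\beta_k')'|\le1$.

**Lemma 3.** *Let $\mathbf u$ be the velocity field of an element of $L^2V$. Let $Y\in L^\infty H\cap L^2V$ satisfy*
$$\partial_tY+\mathcal AY+\mathbf u\cdot\nabla Y+Pe_1=g_1+g_2\quad\text{in }\mathbb X',$$
*where $P=P(t,x)\in L^{1,2}+L^{2,1}$, $g_1\in L^2\mathbb X'$ and $g_2\in L^{4/3,1,2}$. Then $Y\in C([0,T];H)$ and*
$$\tfrac12\|Y(t)\|^2+\int_0^t\|Y\|_V^2=\tfrac12\|Y(0)\|^2+\int_0^t\langle g_1+g_2,Y\rangle.$$
*In particular, $\|Y\|_E\le C(\|Y(0)\|+\|g_1\|_{L^2\mathbb X'}+\|g_2\|_{4/3,1,2})$.*

*Proof.* Apply Lemma 2 to each component $y$ of $Y$, with $\Phi'=\beta_k$ and $\Phi(0)=0$. The transport term vanishes by (2.3). Let $k\to\infty$. We have $\beta_k(y)\to y$ in $L^2H^1$, and $|P||Y|$ and $|g_2||Y|$ are integrable by (2.1). So every term converges. The pressure term tends to zero because the first component of $Y$ has zero vertical mean.

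This proves the identity. Weak continuity of $Y$ and continuity of its norm give strong continuity. The estimate follows from (2.1) and Young's inequality. ∎

The next lemma recovers the pressure gradient, although the wall stress $y_z|_{z=0}$ is not defined in the energy class.

**Lemma 4.** *Let $y\in E\cap L^2X_1$ with $\bar y=0$, and let $f\in L^{1,1,2}$. Suppose that $y(0)=y_0$ and*
$$\tfrac d{dt}(y,\varphi)+\langle\mathcal A_1y,\varphi\rangle=(f,\varphi)\qquad\text{for all }\varphi\in X_1\text{ with }\bar\varphi=0.$$
*Suppose also that $f=f_a+f_b$, with*
$$\mathcal N:=\|\bar f\|_{2,1}+\|f_a/z\|_{1,1,1}+\|f_b\|_{4/3,1,2}+\|y\|_{L^2H^1}<\infty.$$
*Then there is a unique $P\in L^{1,1}$ such that $\partial_ty+\mathcal A_1y+P=f$ in $X_1'$. Moreover $P=P'+P''$, where*
$$\|P'\|_{1,2}\le CT^{1/4}\|y_0\|,\qquad\|P''\|_{2,1}\le C\mathcal N.$$

*Proof.* Uniqueness is clear. Let $*$ denote convolution in time over $(0,t)$. Put
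$$\chi=\operatorname{erf}\Big(\frac z{2\sqrt t}\Big),\qquad k=-\chi_t=-\chi_{zz}=\frac{z\,e^{-z^2/4t}}{\sqrt{4\pi t^3}},\qquad b(t)=(\chi_z+\alpha\chi)(t,1).$$
Then $\chi=1-1*k$ and $b=\alpha+1*b'$, with $b'$ bounded on $[0,1]$. Direct computation gives
$$0\le\bar k(t)\le(\pi t)^{-1/2},\qquad\|k(t)\|_{L^2_z}\le Ct^{-3/4},\qquad\|k(\cdot,z)\|_{L^2(0,\infty)}=C/z.\tag{2.5}$$
The series $\rho=\sum_{j\ge1}\bar k^{*j}$ converges in $L^1(0,1)$, since $\bar k^{*j}\le t^{j/2-1}/\Gamma(j/2)$.

Let $S(t)$ be the Dirichlet heat semigroup on $I$. It is a contraction on $L^1(I)$ and on $L^2(I)$. Define
$$\begin{aligned}Q(t)={}&-S(t)\overline{y_0k(t)}+\bar f(t)-\int_0^tS(t-t')\overline{f(t')k(t-t')}\,dt'\\&-\alpha y(t)|_{z=1}-\int_0^tb'(t-t')S(t-t')y(t')|_{z=1}\,dt',\\ P(t)={}&Q(t)+\int_0^t\rho(t-t')S(t-t')Q(t')\,dt'.\end{aligned}$$

*The bounds.* By (2.5), the first term of $Q$ has $L^{1,2}$ norm at most $CT^{1/4}\|y_0\|$. The other terms have $L^{2,1}$ norm at most $C\mathcal N$:

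* for $f_a$, use Minkowski's inequality and the third bound in (2.5);
* for $f_b$, use the second bound and the Hardy–Littlewood–Sobolev inequality $t^{-3/4}*L^{4/3}\subset L^2$;
* for the last two terms, use the trace theorem.

The map $Q\mapsto P$ is bounded on $L^{1,2}$ and on $L^{2,1}$, so $P$ has the stated decomposition.

*The equation.* Fix $e(x)=\sin(n\pi x/L)$ and $\lambda=(n\pi/L)^2$. For any function $g$ write $\hat g=\exp(\lambda t)\int_Ig\,e\,dx$. For $\varphi\in H^1(0,1)$ with $\varphi(0)=0$, consider
$$\overline{(\hat y-\hat y(0)-1*\hat f)\varphi}+\overline{(1*\hat y_z)\varphi_z}+\alpha(1*\hat y)|_{z=1}\,\varphi(1).$$
This vanishes when $\bar\varphi=0$. Hence it equals $-\varpi(t)\bar\varphi$ for a continuous function $\varpi$.

Evaluate this identity at time $t'$ with $\varphi=\chi(t-t')$, integrate by parts in $z$, and integrate over $t'\in(0,t)$. By (2.5) all integrals converge absolutely, and we obtain
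$$\overline{\hat y*\chi}+\overline{1*\hat y*k}-1*\overline{\hat y(0)\chi}-1*\overline{\hat f*\chi}+1*b*\hat y|_{z=1}+\varpi*\bar\chi=0.$$
The first two terms add up to $1*\overline{\hat y}=0$. In the others, substitute $\chi=1-1*k$ and $b=\alpha+1*b'$, use $\overline{\hat y(0)}=0$, and differentiate once. The result is
$$\varpi-\bar k*\varpi=1*\hat Q,\qquad\text{so}\qquad\varpi=1*(\hat Q+\rho*\hat Q)=1*\hat P.$$
This is the required equation tested with $e(x)\varphi(z)$. Such products span a dense subspace of $X_1$. ∎

For $g\in L^{2,1}\subset L^2(0,T;H^1(I)')$, let $\mathcal Gg$ be the variational solution of $\xi_t-\xi_{xx}=g$ on $I$, with Neumann conditions and $\xi(0)=0$.

**Lemma 5.** *The operator $\mathcal G$ preserves nonnegativity. For $2<q<\infty$ and $\frac1r=\frac12+\frac1q$,*
$$\|\partial_x\mathcal Gg\|_{4,2}\le C\|g\|_{2,1},\qquad\|\mathcal Gg\|_{q,\infty}\le C_q\|g\|_{r,1}.$$

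*Proof.* The Neumann heat semigroup is positive. For $t\le1$ it maps $L^1$ to $H^1$ with norm at most $Ct^{-3/4}$, and to $L^\infty$ with norm at most $Ct^{-1/2}$. Apply Duhamel's formula and the Hardy–Littlewood–Sobolev inequality in time. ∎

## 3. The deterministic stability estimate

Let $\mathcal Z=L^4(0,T;V)\cap L^{\infty,2,\infty}$, with the sum of the two norms. Given $U_0\in H$ and $Z\in\mathcal Z$, consider
$$Y\in L^\infty H\cap L^2V,\qquad\partial_tY+AY+N(Y+Z)=0\ \text{ in }V',\qquad Y(0)=U_0.\tag{3.1}$$
We write $U=Y+Z$. Later, $Z$ will be the stochastic convolution.

For $T\le1$, apply Lemma 4 to the first component of $Y$. Take $f_a=-\mathbf u\cdot\nabla u$, and let $f_b$ be the first component of $-\mathcal LU$. By (2.2) and the identity $\bar f_a=-2\overline{uu_x}$,
$$\mathcal N\le C(1+\|U\|_E)\|U\|_{L^2V}+C\|Y\|_{L^2V}.\tag{3.2}$$
Also $\mathbf u\cdot\nabla Z\in L^{2,2,\infty}\cdot L^{4,2,2}\subset L^{4/3,1,2}$. So Lemma 3 shows that every solution of (3.1) is continuous in $H$ and satisfies
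$$\tfrac12\|Y(t)\|^2+\int_0^t\|Y\|_V^2=\tfrac12\|U_0\|^2-\int_0^t(\mathbf u\cdot\nabla Z+\mathcal LU,Y).\tag{3.3}$$
By subdividing the interval, the same holds for every $T$.

**Theorem 6.** *Let $K\ge1$ and $2<q<\infty$. There are $\eta\in(0,1]$ and $C$ with the following property. Let $Y_1,Y_2$ solve (3.1) with the same $U_0$ and with $Z=Z_1,Z_2$ respectively, and put $U_i=Y_i+Z_i$. Suppose that, for $i=1,2$,*
$$\|Y_i\|_{L^\infty H}+\|Z_i\|_{\infty,2,\infty}\le K,\qquad T+\|Y_i\|_{L^2V}+\|Z_i\|_{L^4V}\le\eta.\tag{3.4}$$
*Then, for $0\le s\le1$ and $\frac1p=\frac1q+\frac s2$,*
$$\|U_1-U_2\|_{L^p(0,T;H_s)}\le CT^{1/q}\|Z_1-Z_2\|_{\mathcal Z}.$$

*Proof.* Put $R=Y_1-Y_2$, $Z=Z_1-Z_2$ and $D=R+Z=U_1-U_2$. Denote their first components by $r,\zeta,d$, and the corresponding velocity fields by $\mathbf r,\boldsymbol\zeta,\mathbf d$. Write $w_i=w(u_i)$. Fix any $\varepsilon>\|Z\|_{\mathcal Z}$.

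Below, $o(1)$ denotes a quantity bounded by a function of $(K,\eta)$ alone that tends to $0$ as $\eta\to0$. The constants $C$ do not depend on $K,\eta,\varepsilon$ or $T$. By (2.1) and (3.4), the norms of $Y_i$ and $U_i$ in $L^2V$, $L^{4,\infty,2}$ and $L^{4,2,\infty}$ are $o(1)$.

**Step 1. The stream function.** Let $\ell$ be the first component of $\mathcal LD$, and set
$$\begin{aligned}f_a&=-\mathbf u_1\cdot\nabla d-\mathbf d\cdot\nabla u_2=-\partial_x\big((u_1+u_2)d\big)-\partial_z\big(w_2d+w(d)u_1\big),\\ J&=\partial_x\big((u_1+u_2)d\big)+\ell.\end{aligned}$$
Then $\overline{f_a-\ell}=-\bar J$. Write $[y]_0=\|y\|_{L^2_z}$ and $[y]_1=[y]_0+[\nabla y]_0$. By (2.2) we have, pointwise in $(t,x)$,
$$\begin{gathered}{}[\mathcal LD]_0\le C[D]_1,\qquad\|f_a/z\|_{L^1_z}\le C\sum_i[U_i]_1[D]_1,\\ \|J\|_{L^1_z}\le C\sum_i\big((1+[U_i]_0)[D]_1+[U_i]_1[D]_0\big).\end{gathered}\tag{3.5}$$
Since $R(0)=0$, Lemma 4 gives $P\in L^{2,1}$ such that
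$$\partial_tR+\mathcal AR+Pe_1=-\mathbf u_1\cdot\nabla D-\mathbf d\cdot\nabla U_2-\mathcal LD\quad\text{in }\mathbb X'.\tag{3.6}$$

Let $\psi=\int_0^zr\,dz'$. Then $\psi\in E\cap L^2H^1_0$, $d=\psi_z+\zeta$ and $w(d)=-\psi_x+w(\zeta)$. For $\varphi\in H^1_0$, test the first component of (3.6) with $-\int_0^z\varphi\,dz'\in X_1$. This gives
$$\psi_t-\Delta\psi=\alpha r|_{z=1}+(1-z)P-\int_z^1(f_a-\ell)\,dz'\quad\text{in }H^{-1}.$$
Equivalently,
$$\psi_t-\Delta\psi+w_2\psi_z-u_1\psi_x=g,\qquad\psi(0)=0,\tag{3.7}$$
where
$$g=\alpha r|_{z=1}+(1-z)P+\int_z^1J\,dz'-w_2\zeta-u_1w(\zeta).$$
The last two terms satisfy
$$\|w_2\zeta+u_1w(\zeta)\|_{2,1,\infty}\le\|w_2\|_{2,2,\infty}\|\zeta\|_{\infty,2,\infty}+\|u_1\|_{4,2,\infty}\|w(\zeta)\|_{4,2,\infty}\le o(1)\,\varepsilon.\tag{3.8}$$
Together with (3.5), this shows that $G:=\|g\|_{L^\infty_z}$ belongs to $L^{2,1}$.

**Step 2. The barrier.** Let $u^*=\|u_1\|_{L^\infty_z}$, so that $\|u^*\|_{4,2}=o(1)$. For small $\eta$, Lemma 5 and the contraction principle, applied to $m_x\in L^{4,2}$, give a solution $m(t,x)$ of
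$$m=\varepsilon+\mathcal G(u^*|m_x|+G).$$
It satisfies $m\ge\varepsilon$ and $m\in L^{q,\infty}$. Define
$$h=\log(m/\varepsilon),\qquad\Lambda=u^*|h_x|+G/m.$$
Then $h_x\in L^{4,2}$, $0\le\Lambda\in L^{2,1}$ and $m_t-m_{xx}=\Lambda m$. The chain rule, justified by time mollification, gives
$$h=\mathcal G(h_x^2+\Lambda),\qquad(\partial_t-\partial_x^2)m^{-1}=-(\Lambda+2h_x^2)m^{-1},\tag{3.9}$$
the second equation holding in $L^2(0,T;H^1(I)')$.

We record the effect of dividing by $m$. Let $y\in E\cap L^2X_j$ satisfy $\partial_ty+\mathcal A_jy=f\in L^{1,1,2}$ and $y(0)=0$. Then $\tilde y=y/m$ lies in $E\cap L^2X_j$, because $\|h_x\tilde y\|_{2,2,2}\le\|h_x\|_{4,2}\|\tilde y\|_{4,\infty,2}$. Moreover $\tilde y(0)=0$ and
$$\partial_t\tilde y+\mathcal A_j\tilde y=\frac fm+(1+\kappa_j)h_x\tilde y_x+\big((\kappa_j-1)h_x^2-\Lambda\big)\tilde y+(1-\kappa_j)\partial_x^*(h_x\tilde y).\tag{3.10}$$
Here $\langle\partial_x^*a,\varphi\rangle=(a,\varphi_x)$, and $\partial_z^*$ is defined in the same way.

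To prove (3.10), take a Lipschitz $\varphi\in X_j$. Time mollification, as in Lemma 2, gives
$$\tfrac d{dt}(\tilde y,\varphi)=\langle y_t,\varphi/m\rangle+\langle\partial_tm^{-1},\overline{y\varphi}\rangle.$$
The product rule and (3.9) give
$$\begin{aligned}\langle\mathcal A_jy,\varphi/m\rangle&=\langle\mathcal A_j\tilde y,\varphi\rangle+\kappa_j\int_{\mathcal M}\big(h_x\tilde y\varphi_x-h_x\tilde y_x\varphi-h_x^2\tilde y\varphi\big),\\ \langle\partial_tm^{-1},\overline{y\varphi}\rangle&=\int_{\mathcal M}\big(h_x(\tilde y\varphi)_x-(\Lambda+h_x^2)\tilde y\varphi\big).\end{aligned}$$
Combining these identities proves (3.10) for Lipschitz $\varphi$, and then for all $\varphi$ by density. The same computation applies to $-\Delta$ on $H^1_0$.

**Step 3. The bound $|\psi|\le m$.** By (3.7) and (3.10), the function $\phi=\psi/m$ satisfies
$$\phi_t+\mathbf u_2\cdot\nabla\phi-\Delta\phi=c\,\phi_x+\Sigma,\tag{3.11}$$
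where
$$c=u_1+u_2+2h_x\in L^{4,2,\infty},\qquad\Sigma=g/m+(u_1h_x-\Lambda)\phi\in L^{4/3,1,2}.$$
By the definition of $\Lambda$,
$$\Sigma\phi\le\frac Gm\big(|\phi|-\phi^2\big)\le\Lambda.\tag{3.12}$$

Choose continuous functions $\omega_k$, compactly supported in $(1,\infty)$, with $0\le\omega_k\uparrow1_{(1,\infty)}$. Apply Lemma 2 to $\phi$, with $\Phi''(\cdot)=\omega_k(|\cdot|)$ and $\Phi(0)=\Phi'(0)=0$. The transport term vanishes by (2.3), and $\Sigma\,\Phi'(\phi)\le0$ by (3.12).

Put $\xi=(|\phi|-1)_+$ and let $k\to\infty$. Using (2.1), we get
$$\tfrac12\|\xi(t)\|^2+\int_0^t\|\nabla\xi\|^2\le\int_0^t\!\!\int_{\mathcal M}|c||\nabla\xi|\,\xi\le C\int_0^t\|c\|_{L^2_xL^\infty_z}\|\xi\|^{1/2}\|\nabla\xi\|^{3/2}.$$
Young's and Gronwall's inequalities give $\xi=0$. Thus $|\phi|\le1$.

We now set up a continuity argument. The function
$$\mathcal B(t)=\|h_x\|_{L^4(0,t;L^2)}+\|\Lambda\|_{L^2(0,t;L^1)}$$
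is continuous and vanishes at $t=0$. In Steps 4–6 we assume that $\mathcal B(T')\le\delta$ for some $T'\le T$, where $\delta\in(0,1]$ is a small constant. All norms in these steps are taken over $(0,T')$.

**Step 4. The weighted estimate.** We claim that
$$\|Y_2\,\psi_x/m\|_{2,2,2}=o(1).\tag{3.13}$$
Let $y$ be the $j$-th component of $Y_2$. It satisfies
$$\partial_ty+\mathbf u_2\cdot\nabla y+\mathcal A_jy=\mathsf f,$$
where $\mathsf f$ is the $j$-th component of $-\mathbf u_2\cdot\nabla Z_2-\mathcal LU_2-P_2e_1$, and $P_2=P_2'+P_2''$ is given by Lemma 4. By that lemma, (3.2) and (3.4),
$$\begin{aligned}\|\mathsf fy\|_{1,1,1}\le{}&\|\mathbf u_2\|_{2,2,\infty}\|\nabla Z_2\|_{4,2,2}\|y\|_{4,\infty,2}+C\|U_2\|_{L^2V}\|y\|_{2,2,2}\\&+\|P_2'\|_{1,2}\|y\|_{\infty,2,2}+\|P_2''\|_{2,1}\|y\|_{2,\infty,2}=o(1).\end{aligned}$$

Apply Lemma 2 to the pair $(\phi,y)$ with $\Phi=\frac12\omega(\phi)\beta_k(y)^2$, where $\omega\in C_c^\infty(\mathbb R)$ and $\omega(\phi)=\phi^2$ for $|\phi|\le1$. Both partial derivatives of $\Phi$ take values in $H^1_0$. The two transport terms add up to $(\mathbf u_2\cdot\nabla\Phi(\phi,y),1)$, which is zero. Writing $y_k=\beta_k(y)$ and dropping the nonnegative term at time $T'$, we obtain
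$$\begin{aligned}\iint y_k^2|\nabla\phi|^2\le{}&-\iint\Big(2(1+\kappa_j)\phi\,y_k\beta_k'(y)\nabla y\cdot\nabla\phi+\kappa_j\phi^2(\beta_k\beta_k')'(y)|\nabla y|^2\Big)\\&+\iint\Big(c\,\phi_x\phi\,y_k^2+\Sigma\phi\,y_k^2+\mathsf f\phi^2y_k\beta_k'(y)\Big).\end{aligned}$$
Let $\Theta=\|y_k\nabla\phi\|_{2,2,2}$, which is finite. By $|\phi|\le1$ and (3.12),
$$\begin{aligned}\Theta^2\le{}&C\big(\|\nabla y\|_{2,2,2}+\|c\|_{4,2,\infty}\|y\|_{4,\infty,2}\big)\Theta\\&+C\|\nabla y\|_{2,2,2}^2+\|\Lambda\|_{2,1}\|y\|_{4,\infty,2}^2+\|\mathsf fy\|_{1,1,1}.\end{aligned}$$
Hence $\Theta=o(1)$, uniformly in $k$. Fatou's lemma gives $\|y\nabla\phi\|_{2,2,2}=o(1)$. Finally, $\psi_x/m=\phi_x+h_x\phi$ and $\|h_xy\|_{2,2,2}\le\delta\|y\|_{4,\infty,2}=o(1)$. This proves (3.13).

**Step 5. The energy estimate for $\tilde R=R/m$.** Since $m$ does not depend on $z$, we have $\tilde R\in L^\infty H\cap L^2V$. Put $\tilde r=r/m$ and $\mathcal E=\|\tilde R\|_E<\infty$. From $R_x/m=\tilde R_x+h_x\tilde R$ and $m\ge\varepsilon>\|Z\|_{\mathcal Z}$ we get
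$$\|\nabla R/m\|_{2,2,2}\le C\mathcal E,\qquad\|[D]_1/m\|_{2,2}\le C\mathcal E+o(1),\qquad\|[D]_0/m\|_{\infty,2}\le\mathcal E+1.\tag{3.14}$$
The right side of (3.6), divided by $m$, equals
$$-\mathbf u_1\cdot\nabla\tilde R-u_1h_x\tilde R-\tilde r\,\partial_xY_2+\frac{\psi_x}m\partial_zY_2-\frac{\mathbf r\cdot\nabla Z_2+\mathbf u_1\cdot\nabla Z+\boldsymbol\zeta\cdot\nabla U_2+\mathcal LD}m.$$
Since $\psi_x$ vanishes at $z=0$ and $z=1$,
$$\frac{\psi_x}m\partial_zY_2=-\frac{r_x}mY_2-\partial_z^*\Big(\frac{\psi_x}mY_2\Big)\quad\text{in }\mathbb X'.$$
By (3.10), $\tilde R$ therefore satisfies the equation of Lemma 3, with drift $\mathbf u_1$, pressure term $P/m\in L^{2,1}$, and
$$g_1=(1-\kappa)\partial_x^*(h_x\tilde R)-\partial_z^*(Y_2\psi_x/m).$$
By (3.13), $\|g_1\|_{L^2\mathbb X'}\le C\delta\mathcal E+o(1)$.

Up to constant factors, the terms of $g_2$ are those in the following table. We bound them by Hölder's inequality, (2.1), (2.2), (3.14) and $|u_1h_x|\le\Lambda$.

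| Term | Spaces of the factors | Bound in $L^{4/3,1,2}$ |
|---|---|---|
| $h_x\tilde R_x$ | $L^{4,2,\infty},\ L^{2,2,2}$ | $C\delta\mathcal E$ |
| $h_x^2\tilde R,\ \Lambda\tilde R,\ (u_1h_x)\tilde R$ | $L^{2,1,\infty},\ L^{4,\infty,2}$ | $C\delta\mathcal E$ |
| $\tilde r\,\partial_xY_2,\ Y_2\,(r_x/m)$ | $L^{4,2,\infty},\ L^{2,2,2}$ | $o(1)\mathcal E$ |
| $(\mathbf r/m)\cdot\nabla Z_2$ | $L^{2,2,\infty},\ L^{4,2,2}$ | $o(1)\mathcal E$ |
| $\mathbf u_1\cdot(\nabla Z)/m$ | $L^{2,2,\infty},\ L^{4,2,2}$ | $o(1)$ |
| $(\boldsymbol\zeta/m)\cdot\nabla U_2$ | $L^{4,2,\infty},\ L^{2,2,2}$ | $o(1)$ |
| $1\cdot(\mathcal LD)/m$ | $L^{4,2,\infty},\ L^{2,2,2}$ | $o(1)(1+\mathcal E)$ |

Lemma 3 gives $\mathcal E\le(C\delta+o(1))\mathcal E+o(1)$. For small $\delta$ and $\eta$, it follows that
$$\mathcal E=o(1).\tag{3.15}$$

**Step 6. Closing the estimate.** By (3.5), (3.14) and (3.15),
$$\|J/m\|_{2,1,1}+\|f_a/(zm)\|_{1,1,1}=o(1).$$
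By (3.10) with $\kappa_1=1$,
$$\partial_t\tilde r+\mathcal A_1\tilde r+\frac Pm=\frac{f_a}m+\Big(2h_x\tilde r_x-\Lambda\tilde r-\frac\ell m\Big),\qquad\tilde r(0)=0.$$
The term in parentheses is $o(1)$ in $L^{4/3,1,2}$, by the table. The vertical mean of the whole right side is $-\bar J/m$, because $\tilde r$ has zero mean. Lemma 4, including its uniqueness statement, now gives $\|P/m\|_{2,1}=o(1)$.

We also have $\|\tilde r|_{z=1}\|_{2,1}\le C\mathcal E$. Together with (3.8), these estimates cover every term of $g$, so $\|G/m\|_{2,1}=o(1)$. Consequently, by (3.9) and Lemma 5,
$$\|\Lambda\|_{2,1}\le\|u^*\|_{4,2}\,\delta+o(1)=o(1),\qquad\|h_x\|_{4,2}\le C\delta^2+o(1).$$
Fix $\delta$ small, and then $\eta$ small. We have shown that $\mathcal B(T')\le\delta$ implies $\mathcal B(T')\le\delta/2$. By continuity, the estimates of Steps 4–6 hold with $T'=T$.

**Step 7. Conclusion.** Since $m=\varepsilon+\mathcal G(\Lambda m)$, Lemma 5 gives
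$$\|m\|_{q,\infty}\le\varepsilon T^{1/q}+C_q\|\Lambda\|_{2,1}\|m\|_{q,\infty}.$$
So $\|m\|_{q,\infty}\le2\varepsilon T^{1/q}$ for small $\eta$. By interpolation, (3.14) and (3.15),
$$\|D(t)\|_{H_s}\le\|D(t)\|^{1-s}\|D(t)\|_V^s\le C\|m(t)\|_{L^\infty_x}\,\big\|([D]_1/m)(t)\big\|_{L^2_x}^s.$$
Hölder's inequality in time gives $\|D\|_{L^pH_s}\le C\varepsilon T^{1/q}$. Let $\varepsilon\downarrow\|Z\|_{\mathcal Z}$. ∎

**Corollary 7.** *For any $T$, problem (3.1) has at most one solution. Let $Y^n$ and $Y$ be solutions with data $(U_0^n,Z^n)$ and $(U_0,Z)$, where $(U_0^n,Z^n)\to(U_0,Z)$ in $H\times\mathcal Z$. Then $Y^n\to Y$ in $C([0,T];H)\cap L^2V$.*

*Proof.* Solutions are continuous in $H$. If two of them agree on $[0,t_0]$ with $t_0<T$, then (3.4) holds on a short interval starting at $t_0$, and they agree there by Theorem 6. This proves uniqueness.

For the second claim, (2.1), (2.2) and Young's inequality give
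$$|(\mathbf u\cdot\nabla Z+\mathcal LU,Y)|\le\tfrac12\|Y\|_V^2+C(1+\|Z\|_V^4)(1+\|Y\|^2).$$
So (3.3) bounds $Y^n$ in $E$, and then $\partial_tY^n$ is bounded in $L^{4/3}V'$. By compactness, (2.4) and uniqueness, $Y^n\to Y$ in $L^2H\cap C([0,T];V')$ and weakly in $L^2V$.

Let $t_n\to t$. The right side of (3.3) for $Y^n$ at time $t_n$ converges to that for $Y$ at time $t$. Indeed, $\mathbf u^n\otimes Y^n$ converges weakly in $L^{4/3}L^2$, while $1_{[0,t_n]}\nabla Z^n$ converges strongly in $L^4L^2$. Both terms on the left of (3.3) are weakly lower semicontinuous, so each of them converges. Hence $Y^n(t_n)\to Y(t)$ in $H$, which gives uniform convergence. The choice $t_n=T$ gives convergence in $L^2V$. ∎

## 4. Proof of Theorem 1 (a)–(c)

With $s$ as in (1.3), fix $p>4$ such that $sp<2$. Define $q\in[p,\infty)$ by $\frac1q=\frac1p-\frac s2$. Then $L^\infty H\cap L^2V\subset L^pH_s$. Hence $\|\sigma(U)\|_{HS}\in L^p(0,T)$ almost surely, for every weak solution $U$.

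Let $(\mathsf e_j,\lambda_j)$ be an orthonormal eigenbasis of $A$. By separation of variables, we may choose each $\mathsf e_j$ to have a single nonzero component, which is a smooth function of $x$ times a smooth function of $z$. Let $\Pi_n$ be the projection onto the first $n$ eigenfunctions.

### 4.1. The stochastic convolution

For predictable $\Psi$, put $\mathcal S\Psi(t)=\int_0^te^{-(t-t')A}\Psi\,dW$. We use the estimate
$$\mathbb E\|\mathcal S\Psi\|_{\mathcal Z}^p\le C\,\mathbb E\int_0^T\|\Psi\|_{HS}^p,\tag{4.1}$$
where $C$ can be chosen independent of $T\le1$.

For the $L^{\infty,2,\infty}$ norm, choose $\frac14<\vartheta<\frac12-\frac1p$. The factorization method [7, §5.3] gives the corresponding bound in $C([0,T];D(A^\vartheta))$. Moreover $D(A^\vartheta)\subset H^{2\vartheta}(\mathcal M)^3\subset L^2_xL^\infty_z$.

The bound in $L^pV\subset L^4V$ is a simple case of stochastic maximal regularity [19], and has the following short proof. Burkholder's inequality gives $\mathbb E\|\mathcal S\Psi(t)\|_V^p\le C\,\mathbb E\,\Gamma(t)^{p/2}$, where
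$$\Gamma(t)=\sum_j\int_0^t\lambda_je^{-2\lambda_j(t-t')}\|\Psi(t')^*\mathsf e_j\|_{\mathfrak U}^2\,dt'.$$
For $\varphi\ge0$ we have $\int\Gamma\varphi\le C\int\|\Psi\|_{HS}^2\,\mathsf M\varphi$, where $\mathsf M$ is the Hardy–Littlewood maximal operator. By duality, $\|\Gamma\|_{L^{p/2}}^{p/2}\le C\int_0^T\|\Psi\|_{HS}^p$. This proves (4.1).

By stopping, $\mathcal S\Psi\in\mathcal Z$ almost surely whenever $\|\Psi\|_{HS}\in L^p(0,T)$ almost surely, and $\mathcal S$ preserves convergence in probability.

Given a weak solution $U$, set
$$Z=\int_0^te^{-(t-t')A}F\,dt'+\mathcal S\sigma(U),\qquad Y=U-Z.$$
The first integral belongs to $C([0,T];V)$. Thus, almost surely, $Z\in\mathcal Z$, $Z$ is continuous in $L^2_xL^\infty_z$ with $Z(0)=0$, and $Y$ solves (3.1). In particular, $U$ is continuous in $H$.

### 4.2. The energy equality

Apply Itô's formula to $\|\Pi_nU\|^2$. To obtain (b), it suffices to show that $\int_0^t(\mathbf u\cdot\nabla U,\Pi_nU)\to0$, since all other terms converge to the corresponding terms of (b).

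Comparing the equation for $\|\Pi_nY\|^2$ with (3.3) gives
$$\int_0^t(\mathbf u\cdot\nabla U,\Pi_nY)\to\int_0^t(\mathbf u\cdot\nabla Z,Y).$$
On the other hand, $\mathbf u\cdot\nabla U\in L^{4/3}V'$ and $\Pi_nZ\to Z$ in $L^4V$. By (2.3),
$$\int_0^t(\mathbf u\cdot\nabla U,\Pi_nZ)\to\int_0^t(\mathbf u\cdot\nabla U,Z)=-\int_0^t(\mathbf u\cdot\nabla Z,Y).$$
Adding the two limits proves (b) for every weak solution.

### 4.3. Pathwise uniqueness

**Proposition 8.** *Let $U_1,U_2$ be weak solutions on $[0,T]$, with forces $F_1,F_2$ and the same $\sigma$. Let $\tau_0\le T$ be a stopping time. Suppose that $U_1(0)=U_2(0)$ on $\{\tau_0>0\}$ and that $F_1=F_2$ on $[0,\tau_0)$. Then almost surely $U_1=U_2$ on $[0,\tau_0)$.*

*Proof.* Write $U_i=Y_i+Z_i$ as in §4.1. Fix $K\ge1$, take $\eta$ from Theorem 6, and let $0<T_*\le\eta/2$. Let $\varrho$ be the minimum of $\tau_0$, $T_*$ and the first time $t$ at which, for some $i$,
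$$\|Y_i\|_{L^\infty(0,t;H)}+\|Z_i\|_{L^\infty(0,t;L^2_xL^\infty_z)}\ge K\quad\text{or}\quad\|Y_i\|_{L^2(0,t;V)}+\|Z_i\|_{L^4(0,t;V)}\ge\eta/2.$$
This stopping time is positive on $\{\tau_0>0,\ \|U_1(0)\|<K\}$. Whenever it is positive, Theorem 6 applies on $[0,\varrho]$.

Let $\Psi=1_{[0,\varrho]}(\sigma(U_1)-\sigma(U_2))$. Then $Z_1-Z_2=\mathcal S\Psi$ on $[0,\varrho]$. By (1.3), Theorem 6 and (4.1),
$$\mathbb E\int_0^{T_*}\|\Psi\|_{HS}^p\le CT_*^{p/q}\,\mathbb E\|Z_1-Z_2\|_{\mathcal Z(0,\varrho)}^p\le C'T_*^{p/q}\,\mathbb E\int_0^{T_*}\|\Psi\|_{HS}^p.$$
The middle term is finite by the definition of $\varrho$. For small $T_*$ we conclude that $\Psi=0$, and Theorem 6 gives $U_1=U_2$ on $[0,\varrho)$. Since $K$ is arbitrary, the two solutions agree on an interval of positive length, almost surely on $\{\tau_0>0\}$.

Now let $\tau=\tau_0\wedge\inf\{t:U_1(t)\ne U_2(t)\}$. By continuity, $U_1(\tau)=U_2(\tau)$ on $\{\tau<\tau_0\}$. Shift time by $\tau$, using the filtration $\mathcal F_{\tau+t}$, the Wiener process $W(\tau+t)-W(\tau)$ and the stopping time $\tau_0-\tau$. The first part of the proof shows that, on $\{\tau<\tau_0\}$, the solutions agree for some time after $\tau$. Hence this event is null. ∎

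### 4.4. Existence and continuous dependence

By Proposition 8, it suffices to treat data for which $\|U_0\|$, $\|U_0^n\|$ and $\int_0^T\|F\|^2$ are bounded by a deterministic constant. For general data, project the initial values onto a large ball of $H$, and switch off $F$ when $\int_0^t\|F\|^2$ reaches a large level. The resulting solutions are consistent as the radius, the level and $T$ increase.

We use the argument of Gyöngy and Krylov [12], with stable convergence to accommodate random coefficients. Let $U^n$ be one of the following two sequences:

* the Galerkin approximations, which solve
$$dU^n+(AU^n+\Pi_nN(U^n))\,dt=\Pi_nF\,dt+\Pi_n\sigma(U^n)\,dW,\qquad U^n(0)=\Pi_nU_0;$$
* once existence is known, the solutions with initial data $U_0^n$ as in (c).

*Tightness.* In both cases the energy equality holds, with $\Pi_n\sigma$ in place of $\sigma$ in the first case. For every $\epsilon>0$,
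$$\|\sigma(U)\|_{HS}^2+|(\mathcal LU,U)|\le\epsilon\|U\|_V^2+C_\epsilon(1+\|U\|^2).$$
The Burkholder–Davis–Gundy and Gronwall inequalities therefore bound all moments of $\|U^n\|_E$, uniformly in $n$. In particular, the Galerkin solutions are global.

The drifts are then bounded in probability in $L^{4/3}V'$. The martingale parts satisfy $\mathbb E\|M^n_t-M^n_{t'}\|^p\le C|t-t'|^{p/2-1}$. By Kolmogorov's criterion, $U^n$ is bounded in probability in $E\cap C^a([0,T];V')$ for some $a>0$. By the Arzelà–Ascoli theorem and interpolation, $U^n$ is tight in
$$\mathcal X_0=L^p(0,T;H_s)\cap C([0,T];V').$$
Consequently $\xi_n=(U^n,\|U^n\|_E)$ is tight in
$$\mathcal X=\{(U,\mathsf R)\in\mathcal X_0\times[0,\infty):\|U\|_E\le\mathsf R\}.$$
This is a closed subset of a Polish space, hence Polish.

*Joint limits.* Take any two subsequences $\xi_{n_l}$ and $\xi_{n'_l}$. Tightness implies compactness for stable convergence [13]. That is, along a further subsequence, there is a probability $\mathbb Q$ on $\Omega\times\mathcal X^2$, with first marginal $\mathbb P$, such that
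$$\mathbb E\,\mathsf g(\omega,\xi_{n_l},\xi_{n'_l})\to\int\mathsf g\,d\mathbb Q\tag{4.2}$$
for every bounded measurable $\mathsf g$ that is continuous on $\mathcal X^2$ for each $\omega$. By truncation, (4.2) also holds for unbounded such $\mathsf g$ if the random variables on the left are bounded in $L^2(\Omega)$.

Let $U$ be either of the two coordinate paths. For an eigenfunction $\mathsf e$, put
$$M_t=\langle U(t)-U(0),\mathsf e\rangle+\int_0^t\langle AU+N(U)-F,\mathsf e\rangle.$$
Let $\sigma_k$ be the coefficient of $W^k$ in the noise, and consider the processes
$$W^k,\quad W^kW^{k'}-\delta_{kk'}t,\quad M,\quad M^2-\int_0^t\|\sigma(U)^*\mathsf e\|_{\mathfrak U}^2,\quad MW^k-\int_0^t(\sigma_k(U),\mathsf e).$$
For fixed $(\omega,t)$ they are continuous on $\mathcal X^2$, by (2.4) and (1.3). Evaluated along our sequences, they are martingales for large $l$, and are bounded in $L^2(\Omega)$.

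Multiply an increment over $[t',t]$ by the indicator of a set in $\mathcal F_{t'}$ and by a bounded continuous function of both paths restricted to $[0,t']$. Then apply (4.2). It follows that these processes are $\mathbb Q$-martingales for the filtration generated by $\mathcal F_t$ and the two paths, and hence for its usual augmentation.

By Lévy's theorem, $W$ is a cylindrical Wiener process for this filtration. The martingale $M-\int(\mathsf e,\sigma(U)\,dW)$ has zero quadratic variation, so it vanishes; this identification follows [5]. Taking $\mathsf g=1\wedge\|U(0)-U_0\|_{V'}$ shows that $U(0)=U_0$. So both coordinate paths are weak solutions with the same data, and they coincide by Proposition 8.

*Conclusion.* Take $\mathsf g$ in (4.2) to be the truncated $\mathcal X_0$-distance between the two paths. Since the subsequences were arbitrary, $U^n$ is Cauchy in probability in $\mathcal X_0$. Its limit $U$ is adapted to the original filtration, and belongs to $E$ by lower semicontinuity. By (2.4), (1.3) and the moment bounds, we may pass to the limit in probability in the equation. Thus $U$ is a weak solution. With Proposition 8, this proves (a).

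For the second sequence, we have obtained $U^n\to U$ in probability in $L^pH_s$. By (1.3) and §4.1, $Z^n\to Z$ in probability in $\mathcal Z$. Corollary 7, applied along almost surely convergent subsequences, proves (c). ∎

## 5. Proof of Theorem 1 (d)

As in [10], we first estimate $u_z$, then $\nabla u$, and then $\nabla U$. We do this directly on the Galerkin system, which is why the $D(A)$ condition is not needed. We again reduce to bounded data as in §4.4, assume first that $U_0\in V$ almost surely, and drop the index $n$.

We use the following form of Gronwall's lemma. Suppose that $\mathsf X,\mathsf D,\mathsf g\ge0$ and
$$d\mathsf X+\mathsf D\,dt\le\mathsf g(1+\mathsf X)\,dt+dM,\tag{5.1}$$
where $M$ is a continuous local martingale. With $\Gamma=\int_0^t\mathsf g$, the process $e^{-\Gamma}(1+\mathsf X)+\int_0^te^{-\Gamma}\mathsf D$ is a nonnegative local supermartingale. Its supremum exceeds $\lambda(1+\mathsf X(0))$ with probability at most $1/\lambda$. Therefore $\sup_{[0,T]}\mathsf X+\int_0^T\mathsf D$ is bounded in probability, uniformly in $n$, whenever $\mathsf X(0)$ and $\int_0^T\mathsf g$ are.

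On the first component, $A$ acts as $A_1=-\partial_x^2+A_z$. Here $A_zu=-u_{zz}+\overline{u_{zz}}$ acts on functions of zero vertical mean that satisfy the vertical boundary conditions. By our choice of basis, the Galerkin spaces for $u$ are invariant under $A_z$. We have
$$(A_zu,u)\ge\|u_z\|^2,\qquad(A_1u,A_zu)\ge\|u_{xz}\|^2+\|A_zu\|^2.$$
One-dimensional elliptic regularity gives $\|u\|_{L^2_xH^2_z}\le C\|A_zu\|$. Expanding $\|A_1u\|^2$ then gives $\|u\|_{H^2}\le C\|A_1u\|$.

In each of the three steps below, the Itô correction is at most $C(1+\|U\|_V^2)$, and the terms containing $F-\mathcal LU$ are handled by Young's inequality.

**The vertical derivative.** We have $\partial_z(\mathbf u\cdot\nabla u)=\mathbf u\cdot\nabla u_z$. Integrating by parts,
$$(\mathbf u\cdot\nabla u,-u_{zz})=(\mathbf u\cdot\nabla u_z,u_z)+\alpha\int_{z=1}u^2u_x\,dx=0.$$
Since $|\overline{u_{zz}}|\le2\|u_z\|_{L^\infty_z}$, it follows that
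$$\begin{aligned}|(\mathbf u\cdot\nabla u,A_zu)|=2\Big|\int_I\overline{uu_x}\;\overline{u_{zz}}\,dx\Big|&\le C\|u\|^{1/2}\|\nabla u\|^{3/2}\|u_z\|^{1/2}\|A_zu\|^{1/2}\\&\le\tfrac14\|A_zu\|^2+C(1+\|U\|^2)\|U\|_V^2(1+\|u_z\|^2).\end{aligned}$$
Itô's formula gives (5.1) with $\mathsf X=(A_zu,u)$, $\mathsf D=\|u_{xz}\|^2$ and
$$\mathsf g=\mathsf g_0:=C\big(1+\|F\|^2+(1+\|U\|^2)\|U\|_V^2\big).$$
The time integral of $\mathsf g_0$ is bounded in probability by §4.4.

**The gradient of $u$.** By (2.1), (2.2) and the vanishing of $u_z$ on the sides,
$$\|\mathbf u\cdot\nabla u\|\le C\|u\|^{1/2}\|\nabla u\|\,\|A_1u\|^{1/2}+C\|\nabla u\|\,\|u_{xz}\|.$$
Hence (5.1) holds with $\mathsf X=(A_1u,u)$, $\mathsf D=\|A_1u\|^2$ and $\mathsf g=C(\mathsf g_0+\|u_{xz}\|^2)$.

**The gradient of $U$.** By (2.1) and (2.2), $\|\mathbf u\|_{L^\infty}\le C\|A_1u\|$. Thus $\|\mathbf u\cdot\nabla U\|\le C\|A_1u\|\,\|U\|_V$. Hence (5.1) holds with $\mathsf X=\|U\|_V^2$, $\mathsf D=\|AU\|^2$ and $\mathsf g=C(1+\|F\|^2+\|A_1u\|^2)$.

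These three steps show that the Galerkin solutions are bounded in probability in $L^\infty V\cap L^2D(A)$. By lower semicontinuity, the solution $U$ belongs to this space almost surely. Then $N(U)\in L^2L^2$ and $\sigma(U)\in L^2(0,T;L_2(\mathfrak U,V))$. So $Y$ and $Z$, as solutions of their linear equations, are continuous in $V$. This proves (d) when $U_0\in V$.

For general $U_0\in H$, Fubini's theorem shows that, for almost every $t_0>0$, $U(t_0)\in V$ almost surely. Restart the equation at such times and use uniqueness. This completes the proof of Theorem 1. ∎

## References

1. A. Agresti, *The primitive equations with rough transport noise: global well-posedness and regularity*, arXiv:2310.01193.
2. A. Agresti, M. Hieber, A. Hussein, M. Saal, *The stochastic primitive equations with transport noise and turbulent pressure*, arXiv:2109.09561.
3. D. Bresch, F. Guillén-González, N. Masmoudi, M. A. Rodríguez-Bellido, *On the uniqueness of weak solutions of the two-dimensional primitive equations*, Differential Integral Equations 16 (2003).
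4. D. Bresch, A. Kazhikhov, J. Lemoine, *On the two-dimensional hydrostatic Navier–Stokes equations*, SIAM J. Math. Anal. 36 (2004).
5. Z. Brzeźniak, M. Ondreját, *Stochastic geometric wave equations with values in compact Riemannian homogeneous spaces*, Ann. Probab. 41 (2013).
6. Z. Brzeźniak, J. Slavík, *Well-posedness of the 3D stochastic primitive equations with transport noise*, arXiv:2008.00274.
7. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
8. A. Debussche, N. Glatt-Holtz, R. Temam, M. Ziane, *Global existence and regularity for the 3D stochastic primitive equations of the ocean and atmosphere with multiplicative white noise*, Nonlinearity 25 (2012).
9. H. Gao, C. Sun, *Well-posedness and large deviations for the stochastic primitive equations in two space dimensions*, Commun. Math. Sci. 10 (2012).
10. N. Glatt-Holtz, R. Temam, *Pathwise solutions of the 2-D stochastic primitive equations*, Appl. Math. Optim. 63 (2011); arXiv:1007.2833.
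11. N. Glatt-Holtz, M. Ziane, *The stochastic primitive equations in two space dimensions with multiplicative noise*, Discrete Contin. Dyn. Syst. Ser. B 10 (2008).
12. I. Gyöngy, N. Krylov, *Existence of strong solutions for Itô's stochastic equations via approximations*, Probab. Theory Related Fields 105 (1996).
13. J. Jacod, J. Mémin, *Sur un type de convergence intermédiaire entre la convergence en loi et la convergence en probabilité*, Séminaire de Probabilités XV, Lecture Notes in Math. 850, Springer, 1981.
14. N. Ju, *Uniqueness of some weak solutions for 2D viscous primitive equations*, arXiv:1706.10246.
15. I. Kukavica, Y. Pei, W. Rusin, M. Ziane, *Primitive equations with continuous initial data*, Nonlinearity 27 (2014).
16. J. Li, L. Liu, E. S. Titi, D. Wang, *Uniqueness of Leray–Hopf weak solutions to the two-dimensional viscous primitive equations*, arXiv:2610.11339.
17. J. Li, E. S. Titi, *Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data*, SIAM J. Math. Anal. 49 (2017).
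18. J.-L. Lions, R. Temam, S. Wang, *On the equations of the large-scale ocean*, Nonlinearity 5 (1992).
19. J. van Neerven, M. Veraar, L. Weis, *Stochastic maximal $L^p$-regularity*, Ann. Probab. 40 (2012).
20. A. Porretta, *Existence results for nonlinear parabolic equations via strong convergence of truncations*, Ann. Mat. Pura Appl. 177 (1999).
21. J. Zhang, B. Guo, J. Wu, *Pullback measure attractors, zero-noise limits, and moderate deviations for 2D stochastic primitive equations with multiplicative Lévy noise*, arXiv:2609.03750.
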